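\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}^{N-1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}
\title{\textbf{The exact location of Fisher-KPP fronts\\ with doubly nonlinear diffusion}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Audrito and V\'azquez proved that solutions of the Fisher-KPP equation $\partial_tu=\Delta_pu^m+f(u)$ in $\RR^N$ with compactly supported data spread with the speed $c_*$ of the critical travelling wave $U$ whenever $m(p-1)\ge1$. In this whole range, and without any symmetry of the datum, we prove that the solution approaches $U(|x|-c_*t+\kappa\log t-s(x/|x|))$ uniformly, where $s$ is a Lipschitz function on the sphere and $\kappa$ is explicit. In the slow case $m(p-1)>1$ the free boundary converges too. This proves a conjecture of Du, G\'arriz and Quir\'os, and it includes the singular range $1<p<2$. In the pseudo-linear case $m(p-1)=1$ we obtain the Bramson correction conjectured by Audrito and V\'azquez, under an integral condition on $f$ that we show to be necessary and sufficient. We also show that the fronts need not become spherical.
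\end{abstract}

\section{Introduction}

This paper describes the large time behaviour, up to an error that tends to zero, of the solutions of
\begin{equation}\label{eq:main}
\begin{cases}
\partial_tu=\Delta_pu^m+f(u)&\text{in }\RR^N\times(0,\infty),\\
u(x,0)=u_0(x)&\text{in }\RR^N.
\end{cases}
\end{equation}
Here $\Delta_pv=\nabla\cdot(|\nabla v|^{p-2}\nabla v)$, $m>0$, $p>1$, and
\[
\gamma:=m(p-1)-1\ge0 .
\]
Following \cite{AV}, the diffusion is called \emph{slow} if $\gamma>0$ and \emph{pseudo-linear} if $\gamma=0$. The hypotheses on the reaction and on the datum are those of that paper:
\begin{gather}
f\in C^1([0,1])\text{ is concave},\qquad f(0)=f(1)=0,\qquad f>0\text{ in }(0,1),\label{eq:f}\\
u_0\in C_c(\RR^N),\qquad 0\le u_0\le1,\qquad u_0\not\equiv0.\label{eq:u0}
\end{gather}

\subsection{Travelling waves and the spreading speed}

Our starting point is the following result of Audrito and V\'azquez \cite[Theorems 2.1, 2.2 and 2.6]{AV}.

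\begin{thm}\label{thm:AV}
Let $\gamma\ge0$. The one-dimensional equation has decreasing travelling waves from $1$ to $0$ exactly for the speeds not smaller than some $c_*>0$. The profile $U$ with speed $c_*$ is unique up to translation. It vanishes on a half-line if $\gamma>0$ and is positive if $\gamma=0$. As $t\to\infty$, the solution of \eqref{eq:main}--\eqref{eq:u0} tends to $1$ uniformly in $\{|x|\le c_1t\}$ for every $c_1<c_*$, and to $0$ uniformly in $\{|x|\ge c_2t\}$ for every $c_2>c_*$.
\end{thm}

This locates the front up to $o(t)$. The exact location is posed as an open problem in the last section of \cite{AV}, with the conjecture that a logarithmic delay of Bramson type occurs at least when $\gamma=0$.

\subsection{Results for linear diffusion}

Let $m=1$, $p=2$ and $f(u)=u(1-u)$, so that $c_*=2$. In one dimension Bramson \cite{Br} proved convergence to the critical wave at the position $2t-\frac32\log t+\mathrm{const}$; PDE proofs are given in \cite{HNRR,NRR}. In dimension $N$ the front is at $2t-\frac{N+2}2\log t+O(1)$, by G\"artner \cite{Gar} and Ducrot \cite{Duc}. Roquejoffre, Rossi and Roussier-Michon \cite{RRR} showed that the $O(1)$ term converges to a Lipschitz function of the direction, and \cite{RR} contains the bistable analogue. The front need not become spherical \cite{Ros,Rou,Y}. Finally, Bouin and Henderson \cite{BH} exhibited reactions that are only $C^1$ at the origin for which the delay is larger than Bramson's.

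\subsection{Nonlinear diffusion}

\paragraph{The Porous Medium case.} For $p=2$ and $m>1$, convergence to the finite wave in one dimension was proved by Bir\'o \cite{Bi} and G\'arriz \cite{Ga}. For the logistic reaction, Du, Quir\'os and Zhou \cite{DQZ} found a logarithmic delay when $N\ge2$ and proved convergence for radial solutions.

\paragraph{The doubly nonlinear case.} The closest earlier work is that of Du, G\'arriz and Quir\'os \cite{DGQ}, which we quote from its arXiv version. For $\gamma>0$, $p\ge2$ and a wide class of reactions, they prove that \emph{radial} solutions converge to the finite wave with a logarithmic delay, and they locate non-radial fronts up to $O(1)$. After their Corollary 2.1 they conjecture that non-radial solutions converge with a Lipschitz shift depending on the direction, and that the fronts do not become spherical in general.

We prove both statements, for every $p>1$, and we settle the case $\gamma=0$. To our knowledge, convergence for non-radial data with $N\ge2$ is new for every operator in \eqref{eq:main} other than the Laplacian. For $\gamma>0$ with $p<2$, and for $\gamma=0$ with $p\ne2$, we know of no earlier result giving even the logarithmic term.

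\section{Preliminaries and main results}

We write $c=c_*$ and $p'=p/(p-1)$, and extend $f$ to $u>1$ as a $C^1$ affine function. The letters $C$ and $c_1$ denote positive constants that may change from line to line.

\paragraph{The critical wave.} Let $I=\{U>0\}$. We fix the translation by $I=(-\infty,0)$ if $\gamma>0$, and by $U(0)=1/2$ if $\gamma=0$. In $I$ we have $0<U<1$ and $U'<0$, and the flux $Q=|(U^m)'|^{p-1}$ satisfies
\begin{equation}\label{eq:wave}
Q'=cU'+f(U),\qquad Q(-\infty)=0.
\end{equation}
The end points of the critical orbits in \cite[Sections 3 and 4]{AV} give the following limits. If $\gamma>0$, then $Q/U\to c$ as $z\to0^-$. If $\gamma=0$, then as $z\to\infty$
\begin{equation}\label{eq:lambda}
\frac QU\to\frac cp,\qquad \frac{|U'|}U\to\lambda:=m^{\frac{2-p}p}f'(0)^{\frac1p},\qquad\text{and}\quad c\lambda=p'f'(0).
\end{equation}
In $I$ we set
\[
A=\frac Q{|U'|},\qquad F=\frac{f(U)}{|U'|},\qquad B=\frac{Q'}{U'}=c-F,\qquad
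G(z)=\exp\Big(\frac1{p-1}\int_0^z\frac{f(U)}Q\Big).
\]
If $\gamma>0$, then $|U'|\asymp U^{1-\gamma/(p-1)}$ near $0$, so these functions extend continuously to $\bar I$, with $A(0)=F(0)=0$ and $B(0)=c$. In both cases
\begin{equation}\label{eq:basic}
Q\le CU\ \text{ in } I,\qquad U\le C_M|U'|\ \text{ in } I\cap[-M,\infty).
\end{equation}

\paragraph{Comparison.} We work with continuous weak solutions and use the standard facts on existence, uniqueness, continuity and comparison; see \cite[Section 2]{AV}, \cite[Section 2.1]{DGQ} and their references. Comparison is used in this form: if a subsolution $v$ and a supersolution $w$ satisfy $v\le w$ initially and $v<w$ on the lateral boundary, if there is one, then $v\le w$. Only the interior $L^1$ contraction inequality \cite{O} is involved, since $(v-w)_+$ vanishes near the lateral boundary. In unbounded domains, all the functions we compare have compact support or decay exponentially. We write $\cP[v]=\partial_tv-\Delta_pv^m-f(v)$.

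\paragraph{Reflection.} If a hyperplane leaves the support of $u_0$ on one side, then $u$ is at least as large at any point of that side as at its mirror image. This is Aleksandrov's principle \cite{J,V}. It is inherited from the implicit time discretization, for which it is the elliptic comparison principle in a half-space. If $u_0$ is supported in $\{|x|\le L/2\}$, it gives
\begin{equation}\label{eq:refl}
u(r'\theta',t)\le u(r\theta,t)\qquad\text{for }\theta,\theta'\in\sph,\quad r\ge L,\quad r'\ge r+L|\theta-\theta'|.
\end{equation}
Indeed, $L|r'\theta'-r\theta|\le L(r'-r)+Lr|\theta-\theta'|\le r'^2-r^2$, so the bisector of the two points leaves the support on the side of $r\theta$. In particular $u$ is nonincreasing along rays for $r\ge L$. Radially nonincreasing solutions satisfy \eqref{eq:refl} with $L=0$.

\subsection{Main results and organization of the paper}

Define
\begin{equation}\label{eq:kappa}
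\kappa=\frac{N-1}{c}\;\frac{\int_{-\infty}^0QG\,dz}{\int_{-\infty}^0|U'|G\,dz}\quad\text{if }\gamma>0,
\qquad\qquad
\kappa=\frac{N+2}{p\lambda}\quad\text{if }\gamma=0,
\end{equation}
and $\rho(t)=ct-\kappa\log t$. When $\gamma=0$ we shall need the condition
\begin{equation}\label{eq:D}
\int_0^1\frac{f'(0)u-f(u)}{u^2}\,|\log u|\,du<\infty ,
\end{equation}
which holds, for instance, if $f'$ is H\"older continuous at $0$. It is the analogue of the $L\log^2L$ condition for branching Brownian motion \cite{YR}.

\begin{thm}\label{thm:main}
Let $m>0$ and $p>1$ with $\gamma\ge0$, let $N\ge1$, and assume \eqref{eq:f} and \eqref{eq:u0}. If $\gamma=0$, assume also \eqref{eq:D}. Then there is a Lipschitz function $s:\sph\to\RR$ such that
\[
\lim_{t\to\infty}\ \sup_{x\ne0}\Big|u(x,t)-U\Big(|x|-c_*t+\kappa\log t-s\big(\tfrac x{|x|}\big)\Big)\Big|=0 .
\]
If $\gamma>0$, then for large $t$ the set $\{u(\cdot,t)>0\}$ has the form $\{r\theta:0\le r<r_t(\theta)\}$, and $r_t-\rho(t)\to s$ uniformly on $\sph$.
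\end{thm}

For the Laplacian, \eqref{eq:kappa} gives the classical value $(N+2)/c_*$. For $m=p=2$ and $f(u)=u(1-u)$ one has $U=(1-e^{z/2})_+$, $c=1$ and $G=e^z$, hence $\kappa=(N-1)/2$.

Condition \eqref{eq:D} cannot be weakened, and the dependence on the direction is real.

\begin{thm}\label{thm:nec}
Let $\gamma=0$, assume \eqref{eq:f} and \eqref{eq:u0}, and suppose that \eqref{eq:D} fails. Then, for every $K>0$, $u(x,t)\to0$ uniformly in $\{|x|\ge\rho(t)-K\}$.
\end{thm}

\begin{thm}\label{thm:round}
Let $N\ge2$ and let $m,p,f$ be as in Theorem \ref{thm:main}. For every $K>0$ there is a datum \eqref{eq:u0} with the following property. For each $l\in(0,1)$, and for $l=0$ if $\gamma>0$, and for all large $t$, the radii of any two balls $B'\subset\{u(\cdot,t)>l\}\subset B''$ differ by at least $K$.
\end{thm}

The proofs use only comparison with explicit barriers. They need no gradient estimate, no compactness and no classification of entire solutions, and this is why the range $p<2$ is accessible.

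Section \ref{sec:ode} contains the ODE analysis. In Section \ref{sec:bar} we construct barriers by prescribing the slope of the solution as a function of its height. In these variables the diffusion term is linear, and the leading edge of a pseudo-linear front obeys the inviscid Burgers equation. The barriers are corrected in the manner of Fife and McLeod \cite{FM}, in the multiplicative form used in \cite{Bi,DQZ}. As in \cite{RRR,RR}, a smoothed shift depending on the direction produces only an error that is integrable in time. Together with \eqref{eq:refl}, this reduces the problem to a single ray.

In Section \ref{sec:shift} we define an upper and a lower asymptotic shift along a ray, and in Section \ref{sec:conv} we show that they agree, using a barrier of Hopf type. For $\gamma=0$ that barrier lives at distance $\sqrt t$ from the front, the zone whose role was identified in \cite{HNRR,NRR}. Section \ref{sec:sharp} proves Theorems \ref{thm:nec} and \ref{thm:round}. Section \ref{sec:gen} extends the slow case to all the reactions considered in \cite{DGQ}.

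When $\gamma=0$ we assume from now on that $f'(0)=1$. The change of variables $(x,t)\mapsto(f'(0)^{1/p}x,f'(0)t)$ shows that no generality is lost. We also fix
\[
\nu=\tfrac12\min\{p-1,\tfrac1{10}\}.
\]

\section{The critical wave and its corrector}\label{sec:ode}

Let $J=QG$. By \eqref{eq:wave}, $J'/J=(c-pB)/((p-1)A)$. The linear operators that govern perturbations of the wave are
\[
\cM w=\frac A{p'}w'+\Big(\frac cp-B\Big)w=\frac{A}{p'J}(Jw)',\qquad
\cL\psi=p\,\cM\psi'=(p-1)A\psi''+(c-pB)\psi'.
\]

\begin{lem}\label{lem:rear}
Let $\beta=\max\{1,2/p\}$. For $z\le-1$ we have $|U'|\asymp(1-U)^\beta$ and
\[
(1-U)^{1-\beta}\le C|z|,\qquad 1-U\le C|z|^{-p},\qquad |U'|\le C|z|^{-2},\qquad Q\le C|z|^{-2(p-1)}.
\]
\end{lem}
\emph{Proof.} As a function of $v=1-U$, the flux solves $dQ/dv=\phi(v)Q^{-1/(p-1)}-c$ with $Q(0)=0$, where $\phi=mU^{m-1}f(U)\asymp v$ near $v=0$. The right-hand side decreases in $Q$, so comparison holds from $v=0$. Inserting $(kv^\beta)^{p-1}$ and multiplying by $v^{\beta-1}$, we have to compare
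\[
k^{p-1}\beta(p-1)v^{\beta p-2}+cv^{\beta-1}\qquad\text{with}\qquad\phi(v)/(kv).
\]
Both exponents on the left are nonnegative and one of them is zero. Near $v=0$ we therefore get a subsolution for small $k$ and a supersolution for large $k$. Hence $v'\asymp v^\beta$. If $p\ge2$, then $v$ decays exponentially. If $p<2$, then $v\asymp|z|^{-p/(2-p)}$. The bounds follow. $\Box$

\medskip

When $\gamma=0$, let $g=1-f(U)/U$. It is nonnegative and nonincreasing, and by \eqref{eq:lambda} condition \eqref{eq:D} is equivalent to $\int_1^\infty zg(z)\,dz<\infty$. If it holds, we set
\[
\omega(z)=\int_1^\infty\frac{\zeta g(\zeta)+\zeta^{-2}}{(\zeta/z)^\nu+(z/\zeta)^\nu}\,d\zeta,\qquad z\ge1 .
\]
Directly from the definition,
\begin{equation}\label{eq:omega}
|z\omega'|\le\nu\omega,\quad \omega\ge c_1z^{-\nu},\quad \omega(\infty)=0,\quad \int_1^\infty\frac\omega z\,dz<\infty,\quad \frac1z\int_1^z\zeta^2g\,d\zeta\le2\omega(z).
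\end{equation}

\begin{lem}\label{lem:tail}
Let $\gamma=0$ and $A_\infty=c/(p\lambda)$.

\noindent(i) Condition \eqref{eq:D} holds if and only if $U(z)\le Cz^{2/p}e^{-\lambda z}$ for $z\ge1$.

\noindent(ii) If \eqref{eq:D} holds, then for $z\ge1$
\[
\frac{|U'|}U=\lambda+O\Big(\frac1z\Big),\quad A=A_\infty+O\Big(\frac1z\Big),\quad B=\frac cp+O\Big(\frac1z\Big),\quad \frac{J'}J=\frac2z\big(1+O(\omega)\big).
\]
\end{lem}
\emph{Proof.} \emph{Step 1.} Let $Y=Q/U$, so that $|U'|/U=Y^m/m$. By \eqref{eq:wave},
\[
Y'=\Phi(Y)-g,\qquad \Phi(Y)=1-(c-Y)Y^m/m .
\]
The function $\Phi$ has a double zero at $c/p$, with $k:=\frac12\Phi''(c/p)=p'/(2A_\infty)$. Since $Y>0$ and $Y(-\infty)=0$, there are points arbitrarily far to the left where $Y'>0$. Since $Y''\ge\Phi'(Y)Y'$, we get $Y'>0$ everywhere. So $d=c/p-Y$ decreases to $0$. Using $B=Y-Y'U/|U'|$ and $0<Y'\le\Phi(Y)$, we find for $z\ge0$
\begin{equation}\label{eq:d}
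\begin{gathered}
d'=g-kd^2+O(d^3),\qquad \lambda-|U'|/U=\tfrac{2k}pd+O(d^2),\\
A=A_\infty+O(d),\qquad c/p-B=d+O(d^2),\qquad J'/J=2kd+O(d^2).
\end{gathered}
\end{equation}
The function $V=(Ue^{\lambda z})^{p/2}$ satisfies $V'/V=kd+O(d^2)$ and $V'/V\ge c_1d$.

\emph{Step 2.} Assume \eqref{eq:D}. We have $(1/d)'=k+O(d)-g/d^2\le C$, so $d\ge c_1/z$. Since $g$ is monotone, $z^2g\to0$. Hence $(1/d)'\to k$, and then $(1/d)'=k+O(1/z+z^2g)$. By \eqref{eq:omega}, $kzd=1+O(\omega)$. This gives (ii). It also gives $V'/V=(1+O(\omega))/z$, whence $V\le Cz$.

\emph{Step 3.} Assume $V\le Cz$. Then $\int_1^zd\le C\log z+C$, and since $d$ decreases, $\int_1^\infty d^2<\infty$. By \eqref{eq:d}, $(Vd)'=Vg+O(d^2)Vd$. Therefore
\[
V'(z)\ge c_1Vd\ge c_1\Big(1+\int_1^zVg\Big).
\]
It follows that $V\ge c_1z$ and $Cz\ge V(2z)\ge c_1z\int_1^zVg$. So $\int_1^\infty zg<\infty$. $\Box$

\medskip

Until Section \ref{sec:sharp}, \eqref{eq:D} is assumed when $\gamma=0$. We note a consequence of Lemma \ref{lem:tail} in that case: for any constant $a$,
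\begin{equation}\label{eq:odefact}
\frac{(Jw)'}J=a+O\Big(\frac1z\Big)\quad\Longrightarrow\quad \frac wz=\frac a3+O(\omega),\qquad w'=\frac a3+O(\omega).
\end{equation}
Indeed, $J$ is eventually increasing, so $|w|\le Cz$. Then $(z^2w)'=az^2+O(z^2\omega)$, and we integrate using \eqref{eq:omega}.

\begin{lem}\label{lem:sigma}
There is $\sigma\in C(\bar I)\cap C^1(I)$ such that
\begin{equation}\label{eq:sigma}
\cM\sigma=\kappa-\frac{N-1}cA,\qquad |\sigma|\le C(1+|z|).
\end{equation}
If $\gamma=0$, then $\sigma'=\lambda+O(\omega)$ and $\sigma/z=\lambda+O(\omega)$ for $z\ge1$.
\end{lem}
\emph{Proof.} Take
\[
\sigma(z)=\frac{p'}{J(z)}\int_{-\infty}^z\Big(\kappa\frac JA-\frac{N-1}cJ\Big),\qquad\text{where }\ \frac JA=|U'|G .
\]
Write $J=Q^{p'}J_0$. Then $J_0'=cJ_0/((p-1)A)>0$. For $z\le-1$, Lemma \ref{lem:rear} gives $Q^{p'}\asymp(1-U)^{\beta p}$ and
\[
\int_{-\infty}^z\frac JA\le C\int_{-\infty}^zQ^{p'}J_0'\le CJ(z),\qquad
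\int_{-\infty}^zJ\le CJ_0(z)(1-U)^{\beta p+1-\beta}\le C|z|J(z).
\]
So the integrals here and in \eqref{eq:kappa} converge, and \eqref{eq:sigma} holds for $z\le-1$.

If $\gamma>0$, the choice of $\kappa$ makes the integral over $I$ vanish. We may then integrate from $0$ instead, and $J\sim cU$ gives $\sigma(0^-)=-p'\kappa/c$. If $\gamma=0$, we apply \eqref{eq:odefact} with
\[
a=p'\Big(\frac\kappa{A_\infty}-\frac{N-1}c\Big)=\frac{p'}c\big(N+2-(N-1)\big)=3\lambda.\qquad\Box
\]

Multiplying $\omega$ by a constant, we assume from now on that
\begin{equation}\label{eq:norm}
|\sigma'/\lambda-1|+|\sigma/(\lambda z)-1|\le\omega/10\qquad\text{for }z\ge1,\ \gamma=0.
\end{equation}

\section{Construction of barriers}\label{sec:bar}

We first bound the solution behind the front. The rate $t^{-p}$ is crude, but it is integrable for every $p>1$.

\begin{lem}\label{lem:inner}
For every $c'<c$ we have $u\ge1-Ct^{-p}$ in $\{|x|\le c't\}$ for large $t$.
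\end{lem}
\emph{Proof.} Choose $\vartheta\in(0,1/4)$ and $k>0$ such that $f(w)\ge k(1-w^m)$ when $1-3\vartheta\le w^m\le1$. Let $|x_0|\le c't_0$ and $\varrho=\eta t_0$. If $\eta$ is small and $t_0$ is large, Theorem \ref{thm:AV} gives $u^m>1-\vartheta$ in the cylinder $|x-x_0|\le\varrho$, $t_0-\varrho\le t\le t_0$. Define $w$ there by
\[
w^m=1-\vartheta\big(|x-x_0|/\varrho\big)^{p'}-\vartheta e^{-k_1(t-t_0+\varrho)}-k_2\varrho^{-p}.
\]
Then $\Delta_pw^m=-N(\vartheta p')^{p-1}\varrho^{-p}$. So $w$ is a subsolution if $k_1$ is small and $k_2$ is large, independently of $t_0$. It lies below $u$ on the parabolic boundary. We conclude by evaluating at $(x_0,t_0)$. $\Box$

\subsection{A comparison lemma along a ray}

We describe a radial function $W(r,t)$ by the position $R(z,t)$ of its level $U(z)$:
\[
W(R(z,t),t)=U(z),\qquad z\in\bar I,\quad R_z>0 .
\]
If $\gamma>0$ we set $W=0$ for $r\ge R(0,t)$. Put $P=1/R_z$ and $y=P^p-1$. Then $|W_r|=P|U'|$, $W_t=R_t|W_r|$, and the flux is $q=|\partial_rW^m|^{p-1}=QP^{p-1}$. A direct computation gives $\cP[W]=|W_r|\,\cV[R]$, where
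\begin{align}
\cV[R]&=R_t-FR_z-BR_z^{1-p}-(p-1)AR_z^{-p}R_{zz}+\frac{N-1}RAR_z^{2-p}\label{eq:V1}\\
&=R_t-\frac cP\Big(1+\frac yp\Big)+\frac{\cM y}P+\frac{N-1}RAP^{p-2}.\label{eq:V2}
\end{align}

We consider domains $\mathcal D=\{(z,t):T\le t\le T',\ z\in\bar I,\ z\ge\ell(t)\}$, where $T'\le\infty$ and $\ell$ is continuous with values in $I$. We call $R$ \emph{$K$-admissible} in $\mathcal D$ if $R\in C^1(\mathcal D)$, $R_{zz}$ is continuous for $z\in I$, and
\begin{equation}\label{eq:adm}
R\ge ct/2,\qquad R\le2ct\ \text{ for }z\le0,\qquad 0<R_z\le2,\qquad P^{p-1}+|R_t|\le KR/t .
\end{equation}

Fix a direction $\theta_0$ and write $u(r,t)=u(r\theta_0,t)$. We say that $R$ is an \emph{upper}, respectively \emph{lower}, \emph{$(\ep,\alpha)$-bound} at $(z,t)$ if
\[
u(R(z,t)+\ep,t)\le(1+\alpha)U(z),\qquad\text{respectively}\qquad u(R(z,t)-\ep,t)\ge(1-\alpha)U(z).
\]
In formulas with two signs, the upper sign always refers to upper bounds. Errors are measured with the weight $\Upsilon=1+U/|U'|$.

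\begin{lem}\label{lem:FM}
Given $K$, there are $C_0,\ep_0>0$ with the following property. Let $0<\ep\le\ep_0$, let $u$ be a solution satisfying \eqref{eq:refl}, and let $T\ge T_0(\ep,L,K)$. Let $R$ be $K$-admissible in $\mathcal D$, and let $E(t)>0$ satisfy $|tE'|\le2E$, $E\le\ep$ and $\int_T^{T'}E\le\ep$. Suppose that

\noindent(a) $\pm\cV[R]\ge-E(t)\Upsilon(z)$ in $\mathcal D$, for $z\in I$;

\noindent(b) $R$ is an $(\ep,\ep)$-bound for $t=T$, and an $(\ep,E(t))$-bound for $z=\ell(t)$.

\noindent Then $R$ is a $(C_0\ep,\alpha(t))$-bound in $\mathcal D$, where $\alpha\le C_0\ep$, and $\alpha(t)\to0$ if $T'=\infty$.
\end{lem}
\emph{Proof.} \emph{Step 1. The barrier.} Let $\mu=|f'(1)|/5$. With constants $C_2\ge1$ and $C_3$ to be chosen, put
\[
\alpha(t)=2\ep e^{-\mu(t-T)}+C_2E(t)+t^{-3/2},\quad b(t)=C_3\int_T^t\alpha,\quad
\varsigma(\theta)=\ep+\sqrt{\ep^2+L^2|\theta-\theta_0|^2}.
\]
For large $T$ we have $\alpha'\ge-\mu\alpha$, and $\alpha$ and $b$ are $O(\ep)$. In the region $r\ge R(\ell(t),t)$ define
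\[
V(x,t)=a(t)W(r,t),\qquad a=1\pm\alpha,\qquad r=|x|\mp\big(\varsigma(x/|x|)+b(t)\big).
\]
As a function of $x$, $r$ satisfies $|\nabla r|^p=1+O(r^{-2})$ and $\Delta_pr=(N-1)/r+O(r^{-2})$, with constants depending on $\ep$ and $L$. Let $\Theta=a^\gamma|\nabla r|^p$. Then
\[
\Delta_pV^m=a^{\gamma+1}\big(-q_r|\nabla r|^p-q\Delta_pr\big)=a\Theta\big(W_t-f(W)-\cP[W]\big)+O(q/r^2),
\]
and therefore
\[
\frac{\cP[V]}a=\Theta\cP[W]+\frac{a'}aW\pm b'|W_r|+(1-\Theta)\big(W_t-f(W)\big)+f(W)-\frac{f(aW)}a+O\Big(\frac q{r^2}\Big).
\]

\emph{Step 2. The differential inequality.} Choose $z_0\le-1$ such that, for $W\ge U(z_0)$ and small $\alpha$,
\[
\pm\big(f(W)-f(aW)/a\big)\ge4\mu\alpha,\qquad |1-a^\gamma|\,|f(W)|\le\mu\alpha .
\]
For the other values of $W$, both left-hand sides are $O(\alpha W)$. Let $\Pi=|W_r|+\mathbf 1_{\{z\le z_0\}}$. By \eqref{eq:basic} and \eqref{eq:adm},
\[
W\le2PW\le C\Pi,\qquad q+|W_t|\le C(r/t)\Pi,
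\]
and $W\le C|W_r|$ for $z\ge z_0$. If $\gamma>0$, then also $|W_t|\le C|W_r|$. If $\gamma=0$, then $a^\gamma=1$. Hypothesis (a) gives $\pm\cP[W]\ge-CE\,\Pi$, and $\pm a'/a\ge-2\mu\alpha$. Altogether,
\[
\pm\frac{\cP[V]}a\ge\mu\alpha\mathbf 1_{\{z\le z_0\}}+(b'-C\alpha)|W_r|-\big(CE+C_{\ep,L}t^{-2}\big)\Pi .
\]
This is nonnegative if $C_3=C+\mu$, $C_2\ge C/\mu$, $\ep_0$ is small and $T$ is large. If $\gamma>0$, both $V$ and its flux tend to zero at the boundary of $\{V>0\}$, which is a $C^1$ hypersurface. So the inequality holds weakly across it.

\emph{Step 3. Comparison.} Since $\varsigma(\theta)\ge\ep+L|\theta-\theta_0|$, \eqref{eq:refl} gives
\[
\pm u(x,t)\le\pm u\big((r\pm\ep)\theta_0,t\big).
\]
By (b), $u$ and $V$ are ordered at $t=T$, and strictly ordered on the lateral boundary. When $\gamma>0$, the upper bound at $z=0$ shows that $u(\cdot,T)$ vanishes where $V(\cdot,T)$ does. Hence $\pm u\le\pm V$. On the ray $\theta=\theta_0$ we have $\varsigma=2\ep$, and the lemma follows. $\Box$

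\subsection{Approximate solutions}

For $0\le\ep\le1/4$ and $t\ge T$, let $\delta=0$ if $\gamma>0$, and
\[
\delta(z,t)=\ep(T/t)^\nu+\omega(\sqrt t)+\omega\Big(\sqrt{t+z_+^2}\Big)\qquad\text{if }\gamma=0.
\]
Write $\delta_0(t)=\delta(0,t)$. For large $T$ we have $\delta\le1/2$, $|t\delta_t|\le\nu\delta$, $|z\delta_z|\le\nu\delta$ and $|\sigma\delta_z|\le C\delta$. Define
\begin{equation}\label{eq:R}
R^\pm_{\ep,T}(z,t)=\rho(t)+\int_0^z\big(1+y(\zeta,t)\big)^{-1/p}d\zeta,\qquad y=\Gamma\,\frac\sigma t,\qquad\Gamma=1\mp\delta ,
\end{equation}
for $z\in\bar I$, $z\ge-2\eta_0t$. Here $\eta_0\in(0,c/16)$ is so small that $|y|\le1/2$ for $-2\eta_0t\le z\le0$ and large $t$. For $\ep=0$ these functions do not depend on $T$, and we write $R_0^\pm$.

Introduce the windows
\[
\cI_M(t)=[-M,0]\ \text{ if }\gamma>0,\qquad \cI_M(t)=[-M,M\sqrt t\,]\ \text{ if }\gamma=0 .
\]
By Lemma \ref{lem:sigma}, as $t\to\infty$, uniformly for $z\in\cI_M(t)$ and $T\le t$,
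\begin{equation}\label{eq:exp}
R^\pm_{\ep,T}=R^*\pm\ep\Big(\frac Tt\Big)^\nu\frac{\lambda z_+^2}{2pt}+o(1),\qquad
R^*(z,t):=\rho(t)+z-\frac{\lambda z_+^2}{2pt}.
\end{equation}
The terms containing $z_+$ are absent if $\gamma>0$.

\begin{lem}\label{lem:approx}
There are constants $K$ and $C\ge1$ such that, for every $a\in\RR$ and all $T\ge T_0(a)$, the function $R=R^\pm_{\ep,T}+a$ is $(K/2)$-admissible and
\[
\pm\cV[R]\ge-E_\ep(t)\Upsilon(z),\qquad E_\ep(t):=\frac Ct\big(\delta_0(t)+t^{-\nu}\big).
\]
\end{lem}
\emph{Proof.} We have $y\ge-1/2$, $|y_t|\le C|y|/t$, and
\[
R_t=c-\frac\kappa t-\frac1p\int_0^zy_tP^{-p-1}.
\]
If $\gamma=0$, then $P^p\asymp1+z/t$ for $z\ge0$, and $R\asymp t(z/t)^{1/p'}$ for $z\ge t$. These facts give \eqref{eq:adm}.

By \eqref{eq:V2}, $\cV[R]=\cV_1+\cV_2$, where
\[
\cV_1=-\frac1p\int_0^zy_tP^{-p-1}-c\Psi(y),\qquad P\cV_2=\cM y-\frac{\kappa P}t+\frac{N-1}RAP^{p-1},
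\]
and $\Psi(y)=(1+y/p)(1+y)^{-1/p}-1$. Note that $\Psi(0)=0$ and $\Psi'(y)=yP^{-p-1}/(pp')$. By \eqref{eq:sigma},
\[
\cM y=\frac\Gamma t\Big(\kappa-\frac{N-1}cA\Big)+\frac{A\sigma\Gamma_z}{p't}.
\]
Since $|P-1|+|P^{p-1}-1|\le C|y|$ and $|R-ct|\le C(|z|+\log t)$, we get
\begin{equation}\label{eq:V2est}
|P\cV_2|\le C(1+A)\Big(\frac\delta t+\frac{|z|+\log t}{t^2}\Big).
\end{equation}

\emph{Step 1. The region $z\le0$.} Here $\delta=\delta_0$, $P\asymp1$ and $|\cV_1|\le C(1+z^2)/t^2$. For $z\le-1$, Lemma \ref{lem:rear} gives $z^2\le C\Upsilon$ and $1+A\le C|z|^{-\nu}\Upsilon$. Since $|z|\le2\eta_0t$, it follows that $|\cV[R]|\le E_\ep\Upsilon$. On $[-1,0]$ the same bound is immediate. This settles the case $\gamma>0$.

\emph{Step 2. The region $z\ge0$, $\gamma=0$.} Since $c/p'=1/\lambda$, writing $\Psi(y)$ as an integral in $z$ produces the Burgers operator:
\[
\cV_1=-c\Psi(y(0,t))-\frac1p\int_0^z\Big(y_t+\frac{yy_z}\lambda\Big)P^{-p-1}
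=O(t^{-2})-\frac1{pt}\int_0^zy\,\Xi\,P^{-p-1},
\]
where
\[
\Xi=\mp\delta+\Gamma\Big(\frac{\sigma'}\lambda-1\Big)+\frac{t\Gamma_t}\Gamma+\frac{\sigma\Gamma_z}\lambda .
\]
For $1\le z\le\sqrt t$, \eqref{eq:omega} and \eqref{eq:norm} give $|\Xi|\le C\delta_0(\sqrt t/z)^\nu$. So the part $z\le\sqrt t$ of the integral contributes $O(\delta_0/t)$ to $\cV_1$. For $z\ge\sqrt t$ we have $\omega(z)\le1.1\,\delta$, so
\[
|\Xi\pm\delta|\le(0.165+4\nu)\delta\le\delta/2 ,
\]
that is, $\mp\Xi\ge\delta/2$. Thus $\pm\cV_1\ge-C\delta_0/t$ for all $z\ge0$. Keeping the integral over $[z/2,z]$, we get for $z\ge2\sqrt t$
\[
\pm\cV_1\ge-\frac{C\delta_0}t+\frac{c_1}P\,\frac{\delta z^2}{t(t+z)} .
\]
For $z\ge M\sqrt t$, \eqref{eq:V2est} shows that the ratio of $|\cV_2|$ to the last term is at most $C(M^{-2}+\delta^{-1}t^{-1/2})$. Since $\delta\ge c_1t^{-\nu/2}$, this is less than $1$ for a fixed large $M$ and all large $t$. For $0\le z\le M\sqrt t$, \eqref{eq:V2est} gives $|\cV_2|\le C\delta_0/t$. $\Box$

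\medskip

We fix this value of $K$. By \eqref{eq:omega}, $|tE_\ep'|\le2E_\ep$ and $\int_T^\infty E_\ep\le C\ep+o(1)$ as $T\to\infty$.

\paragraph{The lateral condition.} Suppose that $\ell(t)=-\eta_0t$, that $R-R^\pm_{\ep,T}$ is bounded independently of $T$, and that $E\ge t^{-1-\nu}$. Then the second part of (b) in Lemma \ref{lem:FM} holds automatically for large $T$. For upper bounds, this is because $u\le1$ and $1-U(\ell(t))\le Ct^{-p}$. For lower bounds it follows from Lemma \ref{lem:inner}, since $R(\ell(t),t)\le(c-\eta_0/2)t$. The same is true for $u(\cdot,\cdot+t_0)$, uniformly in $t_0\ge-T$ for upper bounds and in $t_0\ge0$ for lower bounds. Lemmas \ref{lem:FM} and \ref{lem:approx} therefore give the following, for $u$ and for these translates.

\begin{cor}\label{cor:stab}
There is $C_1$ with this property. Let $a\in\RR$, let $\ep>0$ be small, let $0\le\ep'\le\ep$, and let $T$ be large. If $R^\pm_{\ep',T}+a$ is an $(\ep,\ep)$-bound for $t=T$, $z\ge-\eta_0T$, then it is a $(C_1\ep,\alpha(t))$-bound for $t\ge T$, $z\ge-\eta_0t$, with $\alpha(t)\to0$.
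\end{cor}

\section{Asymptotic behaviour. Upper and lower shifts}\label{sec:shift}

For $z\in\bar I$ and large $t$, define the position of the level $U(z)$ on the ray, and its deviation from $R^*$:
\[
X(z,t)=\sup\{r:u(r,t)>U(z)\},\qquad h(z,t)=X(z,t)-R^*(z,t).
\]
The function $X$ is nondecreasing in $z$. If $\gamma>0$, then $X(0,t)$ is the free boundary.

Bounds in the sense of Section \ref{sec:bar} control $X$. Suppose that $0<R_z\le2$ and that $R$ is an $(\ep,\alpha)$-bound at time $t$ for $z\ge-M-1$, with $\alpha>0$ small in terms of $M$. Then
\begin{equation}\label{eq:convert}
\pm\big(X(z,t)-R(z,t)\big)\le\ep+C_M\alpha\qquad\text{for }z\ge-M .
\end{equation}
Indeed, by \eqref{eq:basic} the factor $1\pm\alpha$ is compensated by replacing $z$ with $z\pm C_M\alpha$, truncated at $0$ if $\gamma>0$.

\begin{lem}\label{lem:apriori}
There are $t_0,t_1>0$ such that, for every $M$ and all large $t$,
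\[
R^-_0(z,t-t_0)-1\le X(z,t)\le R^+_0(z,t+t_1)+1\qquad\text{for }z\ge-M .
\]
\end{lem}
\emph{Proof.} Fix a small $\ep<1/C_1$ and a large $T$. By Corollary \ref{cor:stab} and \eqref{eq:convert}, it is enough to check the initial condition for suitable time translates of $u$. For the upper bound we use $u(\cdot,t-T)$, which at time $T$ vanishes for $|x|\ge cT/2$.

For the lower bound we use $u(\cdot,t+t_0)$ with $t_0$ large. By Theorem \ref{thm:AV}, $u(\cdot,T+t_0)\ge1-\ep$ in $\{|x|\le ct_0/2\}$. This suffices if $\gamma>0$.

If $\gamma=0$, the equation without reaction has the Barenblatt solution
\[
\mathcal B(x,t)=t^{-N/p}\exp\big(-k_0(|x|^p/t)^{1/(p-1)}\big)
\]
for some $k_0>0$, and its multiples are solutions too. Choose $t_2$ such that $u\ge1/2$ for $|x|=1$, $t\ge t_2$. Comparison in $\{|x|>1\}$ gives $u(x,t)\ge c_1\mathcal B(x,t-t_2)$ there. On the other hand, $R_0^-(z,T)\le C_Tz^{1/p'}$ for $z\ge1$. So $U(z)\le C\exp(-k_Tr^{p'})$ at $r=R_0^-(z,T)-\ep$, for some $k_T>0$. For large $t_0$ this is below $c_1\mathcal B(r,T+t_0-t_2)$ whenever $r\ge ct_0/2$. $\Box$

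\medskip

By this lemma and \eqref{eq:exp}, the numbers
\[
s^+=\sup_M\ \limsup_{t\to\infty}\ \sup_{\cI_M(t)}h(\cdot,t),\qquad
s^-=\inf_M\ \liminf_{t\to\infty}\ \inf_{\cI_M(t)}h(\cdot,t)
\]
are finite, and $s^-\le s^+$. Our goal is to prove that they are equal.

\begin{lem}\label{lem:base}
Let $0<\ep\le1/4$ and let $T$ be large. Then $R^\pm_{\ep,T}+s^\pm$ is an $(\ep,\ep)$-bound for $T\le t\le2T$ and all $z\ge-2\eta_0t$.
\end{lem}
\emph{Proof.} We treat the lower bound. Let $M$ be large, depending on $\ep$. In $\cI_M(t)$ we have $R^-_{\ep,T}+s^--\ep<X$, by \eqref{eq:exp} and the definition of $s^-$. For $z\le-M$, monotonicity along the ray then gives the lower bound $U(-M)\ge1-\ep$.

It remains to consider $\gamma=0$ and $z\ge M\sqrt t$. There the function $y$ of $R^-_{\ep,T}(\cdot,t)$ is larger than that of $R^-_0(\cdot,t-t_0)$, if $T$ is large. So the difference $R^-_{\ep,T}(z,t)-R^-_0(z,t-t_0)$ decreases in $z$. At $z=M\sqrt t$ it is at most $ct_0-\lambda\ep M^2/(4p)+o(1)$, which is less than $-1-|s^-|$ for large $M$. Lemma \ref{lem:apriori} gives $R^-_{\ep,T}+s^-<X$.

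The upper bound is symmetric, except that for $z\le-M$ we simply use $u\le1\le(1+\ep)U(z)$. $\Box$

\medskip

The next proposition says that the solution cannot move away from either extremal shift on one fixed window.

\begin{prop}\label{prop:window}
There is $M_0$ such that
\[
\limsup_{t\to\infty}\ \inf_{\cI_{M_0}(t)}h(\cdot,t)\le s^-,\qquad \liminf_{t\to\infty}\ \sup_{\cI_{M_0}(t)}h(\cdot,t)\ge s^+ .
\]
\end{prop}
\emph{Proof.} Let $\vartheta=1/(6C_1)$. Choose $M_0\ge3$ such that $|U'|/U\le\vartheta/4$ on $(-\infty,2-M_0]$ and, if $\gamma=0$, such that $\vartheta\lambda M_0^2>2p$. Suppose that, for some $\beta>0$ and arbitrarily large $T$, we have $h(\cdot,T)\ge s^-+\beta$ in $\cI_{M_0}(T)$. We may assume $\beta$ small. Put $\ep=\vartheta\beta$ and $R=R^-_{2\ep,T}+s^-+\beta$.

We claim that $R$ is a lower $(3\ep,3\ep)$-bound at time $T$ for $z\ge-\eta_0T$. There are three regions.

\noindent$\bullet$ In $\cI_{M_0}(T)$ we have $R-3\ep<X$, by \eqref{eq:exp}.

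\noindent$\bullet$ For $z\le-M_0$ we have $R_z\ge1/2$, so $R(z,T)\le R^-_{2\ep,T}(z+2\beta,T)+s^-$. By Lemma \ref{lem:base},
\[
u(R-3\ep,T)\ge(1-2\ep)U(z+2\beta)\ge(1-2\ep)e^{-\ep/2}U(z)\ge(1-3\ep)U(z).
\]

\noindent$\bullet$ For $\gamma=0$ and $z\ge M_0\sqrt T$, the difference $R^-_{2\ep,T}-R^-_{\ep,T}$ decreases in $z$. By \eqref{eq:exp} it is at most $-\lambda\ep M_0^2/(2p)+o(1)\le-\beta$. So $R\le R^-_{\ep,T}+s^-$, and Lemma \ref{lem:base} applies.

We now fix one such $T$ and let $t\to\infty$. Corollary \ref{cor:stab}, \eqref{eq:convert} and \eqref{eq:exp} give
\[
h\ge s^-+\beta-3C_1\ep-o(1)=s^-+\beta/2-o(1)
\]
in every window. This contradicts the definition of $s^-$. The second inequality is proved in the same way with all signs reversed. $\Box$

\section{Asymptotic behaviour. Convergence to a single wave}\label{sec:conv}

We use a variant of the barrier in the strong maximum principle, which remains valid up to a degenerate boundary.

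\begin{lem}\label{lem:hopf}
Let $a(\xi,\tau)$ and $b(\xi,\tau)$ be continuous on $[0,\infty)^2$, with $a>0$ for $\xi>0$, $a(0,\tau)=0$ and $b(0,\tau)=b_0>0$. Let $\mathcal Y\subset(0,\infty)$ be an open interval and let $Y>0$. There are $S>0$ and a nonnegative, compactly supported $\varphi\in C^2([0,\infty)\times[0,S])$ such that
\[
\varphi_\tau\le a\varphi_{\xi\xi}+b\varphi_\xi,\qquad \varphi(\cdot,S)>0\ \text{ on }[0,Y(1+S)],
\]
and, for small $\tau$, $\varphi(\cdot,\tau)$ is supported in a fixed compact subset of $\mathcal Y$.
\end{lem}
\emph{Proof.} Take $[\xi_0-r_0,\xi_0+r_0]\subset\mathcal Y$ with $r_0>0$, and let
\[
w=\vartheta\tau+\log(1+r_0^2)-\log\big(1+(\xi-\xi_0)^2\big),\qquad \varphi=e^{-\Lambda\tau}w_+^3 ,
\]
where $0<\vartheta<b_0w_\xi(0)$. The set $\{w>0\}$ expands exponentially in $\tau$, so we can fix $S$ with the required positivity. Where $w>0$,
\[
\varphi_\tau-a\varphi_{\xi\xi}-b\varphi_\xi=e^{-\Lambda\tau}w\big[-\Lambda w^2+3w(\vartheta-aw_{\xi\xi}-bw_\xi)-6aw_\xi^2\big].
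\]
The middle term in the bracket is nonpositive for $\xi\le\xi_1$, for some $\xi_1>0$. On the compact set $\{w\ge0,\ \xi\ge\xi_1,\ \tau\le S\}$ it is at most $Cw$, and $w^2+aw_\xi^2$ has a positive minimum there. So the bracket is nonpositive for large $\Lambda$. $\Box$

\begin{prop}\label{prop:equal}
We have $s^+=s^-$.
\end{prop}

Suppose that $\beta:=(s^+-s^-)/4>0$, and let $\bar s=(s^++s^-)/2$. We shall work with
\begin{equation}\label{eq:pert}
R=\bar R\mp\ep\psi,\qquad \bar R=R^\pm_{\ep^2,T}+s^\pm,
\end{equation}
for a suitable $\psi\ge0$. In each of the two cases below we prove the following, for one choice of the sign and with constants $C,\psi_0>0$ independent of $\ep$.

\medskip\noindent\textbf{Claim.} \emph{For every small $\ep$ there are arbitrarily large $T$, and $T'>T$, such that $R$ is a $(C\ep^2,C\ep^2)$-bound at time $T'$ for $z\ge-\eta_0T'$, and $\psi(\cdot,T')\ge\psi_0$ in $\cI_{M_0}(T')$.}

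\medskip

By \eqref{eq:convert} and \eqref{eq:exp}, the Claim gives $\pm(h-s^\pm)\le-\ep\psi_0+C\ep^2+o(1)$ in $\cI_{M_0}(T')$. For small $\ep$ this contradicts Proposition \ref{prop:window}, and so proves Proposition \ref{prop:equal}.

\subsection{Case $\gamma>0$}

Let $\eta=\min\{\beta,1/2\}$ and recall that $X$ is nondecreasing in $z$. If $h(-1,T)\ge\bar s$, then $h(\cdot,T)\ge s^-+\beta$ on $[-1,-1+\eta]$. Otherwise $h(\cdot,T)\le s^+-\beta$ on $[-1-\eta,-1]$. One of these alternatives occurs along a sequence $T\to\infty$. In the first we take the lower sign and $\mathcal Y=(1-\eta,1)$. In the second we take the upper sign and $\mathcal Y=(1,1+\eta)$.

In the variable $\xi=-z$, the operator $\cL$ has coefficients $a=(p-1)A$ and $b=pB-c$, with $a(0)=0$ and $b(0)=(p-1)c>0$. Take $\varphi$ from Lemma \ref{lem:hopf} with $Y=M_0$, and set
\[
\psi(z,t)=\varphi(-z,t-T),\qquad T'=T+S .
\]
For small $\ep$ and large $T$, the function $R$ is $K$-admissible. On the support of $\psi$ we have $\bar R_z=1+O(1/T)$, and $A\bar R_{zz}=O(1/T)$ because $A\sigma'$ is bounded there by \eqref{eq:sigma}. Expanding \eqref{eq:V1} and using $F-(p-1)B=c-pB$, we get
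\[
\cV[R]-\cV[\bar R]=\mp\ep(\psi_t-\cL\psi)+O(\ep^2)+O(1/T).
\]
Since $\psi_t\le\cL\psi$, condition (a) of Lemma \ref{lem:FM} holds with the constant $E=C\ep^2$.

At time $T$, $R$ is an $(\ep^2,\ep^2)$-bound. Where $\psi=0$ this is Lemma \ref{lem:base}. Where $\psi>0$ it follows from the chosen alternative, as soon as $\ep\max\varphi<\beta/2$. Lemma \ref{lem:FM}, with $\ell(t)=-\eta_0t$ and a multiple of $\ep^2$ in place of $\ep$, proves the Claim. $\Box$

\subsection{Case $\gamma=0$}

We now need information on an interval of length comparable to $\sqrt T$, and monotonicity does not provide it. We obtain it from the homogeneity of the operator, by a scaling argument in the spirit of B\'enilan and Crandall \cite{BC}.

\emph{Step 1. A scaling inequality.} Fix $t_*$ such that $u(\cdot,t_*)>0$ in $\{|x|\le L\}$. By continuity and \eqref{eq:refl}, for $\Lambda\ge1$ we have $u(\Lambda x,t_*)\le k(\Lambda)u(x,t_*)$ in $\RR^N$, where $k\ge1$ and $k(\Lambda)\to1$ as $\Lambda\to1$. Let $\tilde u(x,t)=u(\Lambda x,t_*+\Lambda^pt)$ and $w=k^{-1}e^{-(\Lambda^p-1)t}\tilde u\le\tilde u$. Since $f(v)/v$ is nonincreasing and at most $1$,
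\[
w_t-\Delta_pw^m=\Big(1-\Lambda^p+\Lambda^p\frac{f(\tilde u)}{\tilde u}\Big)w\le\frac{f(\tilde u)}{\tilde u}\,w\le f(w).
\]
By comparison,
\begin{equation}\label{eq:scal}
u(\Lambda x,t_*+\Lambda^pt)\le k(\Lambda)\,e^{(\Lambda^p-1)t}\,u(x,t_*+t).
\end{equation}

\emph{Step 2. An alternative along a curve.} Let $0<\eta\le\lambda/4$. For $T\le t\le T+2\eta\sqrt T$ put
\[
r(t)=R^*(\sqrt T,T)\Big(\frac{t-t_*}{T-t_*}\Big)^{1/p},\qquad \zeta(t)=\sqrt T-\frac{t-T}\lambda,\qquad
H(t)=\frac1\lambda\log\frac{u(r(t),t)}{U(\zeta(t))}.
\]
We have $r'=c/p+O(T^{-1/2})$ and $c-1/\lambda=c/p$. With Lemma \ref{lem:tail}, this gives
\[
r(t)=R^*(\zeta(t),t)+O(\eta)+o(1),\qquad \log U(\zeta(t))=\log U(\sqrt T)+t-T+O(\eta).
\]
For $t\le t'$, inequality \eqref{eq:scal} with $\Lambda=r(t')/r(t)$ reads $u(r(t'),t')\le(1+o(1))e^{t'-t}u(r(t),t)$. Hence
\[
H(t')\le H(t)+C\eta+o(1).
\]
Fix $\eta$ so small that these $O(\eta)$ terms are below $\beta/4$. Compare $H(T+\eta\sqrt T)$ with $\bar s$. Along a sequence $T\to\infty$, one of the following holds.

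\noindent$\bullet$ $H\ge\bar s-\beta/2$ on $[t_a,t_b]:=[T,T+\eta\sqrt T]$. We then take the lower sign.

\noindent$\bullet$ $H\le\bar s+\beta/2$ on $[t_a,t_b]:=[T+\eta\sqrt T,T+2\eta\sqrt T]$. We then take the upper sign.

Put $\ell(t)=\zeta(t)-s^\pm\pm\beta$ on $[t_a,t_b]$. Since $\log U(\ell)=\log U(\zeta)+\lambda(s^\pm\mp\beta)+o(1)$, we have $\pm u(r(t),t)\le\pm U(\ell(t))$. By \eqref{eq:exp},
\[
\pm\big(\bar R(\ell(t),t)-r(t)\big)\ge3\beta/4-o(1).
\]
Consequently,
\begin{equation}\label{eq:curve}
R\text{ is a }(0,0)\text{-bound on the curve }z=\ell(t),\ t_a\le t\le t_b,\quad\text{if }\ep\max\psi\le\beta/2 .
\end{equation}

\emph{Step 3. The perturbation.} Let $D=(p-1)A_\infty$. The quantities $\ell(t_b)^2/(6DT)$ and $\ell(t_a)^2/(6DT)$ tend to two distinct positive limits. Let $\mathcal Y$ be the open interval between them. Take $\varphi$ from Lemma \ref{lem:hopf} with
\[
a=\frac{2\xi}3,\qquad b=1-\frac{2\xi}{1+\tau},\qquad Y=\frac{M_0^2}D .
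\]
Given $\ep$, choose $M_1\ge2$ such that $\Upsilon\ge1/\ep$ for $z\le1-M_1$. Let $\vartheta:\RR\to[0,1]$ be continuous, equal to $0$ for $z\le-M_1$ and to $1$ for $z\ge1-M_1$. Let $\chi$ solve $\cL\chi=\vartheta$ with $\chi=0$ for $z\le-M_1$. Then $J\chi'$ is nondecreasing, so $\chi'\ge0$. By \eqref{eq:odefact},
\[
\chi\sim\frac{z^2}{6D},\qquad\chi'\sim\frac z{3D},\qquad\chi''\to\frac1{3D}\qquad\text{as }z\to\infty .
\]
We set
\[
\psi(z,t)=\varphi(\xi,\tau),\qquad \xi=\frac{\chi(z)}T,\qquad\tau=\frac tT-1,\qquad T'=(1+S)T .
\]
For large $T$, $\psi(\cdot,T')$ is bounded below in $\cI_{M_0}(T')$ by $\psi_0=\min_{[0,Y(1+S)]}\varphi(\cdot,S)>0$.

\emph{Step 4. The differential inequality.} Below, $O(\cdot)$ is uniform in $\ep$, while $o(\cdot)$ refers to $T\to\infty$ with $\ep$ fixed. The function $\psi$ vanishes for $z\ge C\sqrt T$. For $-M_1\le z\le C\sqrt T$,
\[
\psi_z=O(T^{-1/2}),\qquad |\psi_{zz}|+|\bar R_{zz}|\le\frac{C_\ep}T,\qquad
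\bar R_z-1=-\frac{\lambda z_+}{pt}+O(\ep^2T^{-1/2})+o(T^{-1/2}).
\]
In particular $R$ is $K$-admissible. We expand \eqref{eq:V1}. The function $\pi\mapsto F\pi+B\pi^{1-p}$ has first derivative $c-pB$ and second derivative $p(p-1)B$ at $\pi=1$. The quadratic terms are $o(1/T)$ for $z\le T^{1/4}$. For $z\ge T^{1/4}$ we may replace $B$ by $c/p$ in them. Since $(p-1)c\lambda=p$, we obtain
\[
\cV[R]-\cV[\bar R]=\mp\ep\Big(\psi_t-\cL\psi+\frac{z_+}t\psi_z\Big)+O(\ep^2/T)+o(1/T).
\]
Uniformly in this region, $(p-1)A\chi'^2/T=\frac23\xi+o(1)$ and $z_+\chi'/T=2\xi+o(1)$. Therefore
\[
T\Big(\psi_t-\cL\psi+\frac{z_+}t\psi_z\Big)=\varphi_\tau-a\varphi_{\xi\xi}-b\varphi_\xi+(1-\vartheta)\varphi_\xi+o(1)\le C\ep\Upsilon+o(1).
\]
For $z\le-M_1$ the function $\psi$ depends only on $t$. There $|\cV[R]-\cV[\bar R]|\le C\ep/T+CA/T^2\le C\ep^2\Upsilon/T$ for large $T$. Together with Lemma \ref{lem:approx}, this shows that condition (a) of Lemma \ref{lem:FM} holds for $T\le t\le T'$ with the constant $E=C\ep^2/T$.

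\emph{Step 5. Comparison.} By the choice of $\mathcal Y$, for large $T$ we have $\psi(z,t_a)=0$ for $z\ge\ell(t_a)$, and $\psi(z,t_b)=0$ for $z\le\ell(t_b)$.

We first apply Lemma \ref{lem:FM} on $[t_a,t_b]$ with the curve $\ell$ of Step 2. The initial condition is Lemma \ref{lem:base}, and the lateral condition is \eqref{eq:curve}. So $R$ is a $(C\ep^2,C\ep^2)$-bound at time $t_b$ for $z\ge\ell(t_b)$. For $z\le\ell(t_b)$ the same is true by Lemma \ref{lem:base}. A second application of Lemma \ref{lem:FM}, on $[t_b,T']$ with the curve $z=-\eta_0t$, proves the Claim. $\Box$

\paragraph{Proof of Theorem \ref{thm:main}.} Let $s(\theta_0)$ be the common value of $s^\pm$, and write $X(z,t;\theta)$ to show the direction. For every $z\in\bar I$ and $\theta\in\sph$,
\begin{equation}\label{eq:levels}
X(z,t;\theta)-\rho(t)-z\to s(\theta)\qquad\text{as }t\to\infty .
\end{equation}
By \eqref{eq:refl}, $X(z,t;\cdot)$ is $L$-Lipschitz for large $t$. So $s$ is $L$-Lipschitz and the convergence is uniform in $\theta$.

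Now $u$ is nonincreasing along rays outside the ball of radius $L$, and tends to $1$ inside it. Applying \eqref{eq:levels} to finitely many closely spaced levels, and using the uniform continuity of $U$, we obtain the uniform convergence of $u$. If $\gamma>0$, the choice $z=0$ gives the statement on the free boundary. $\Box$

\section{Sharpness of the results}\label{sec:sharp}

\paragraph{Proof of Theorem \ref{thm:nec}.} Rounding off the corner of $\min\{u,k(1-u)\}$, with $k>|f'(1)|$, we obtain a reaction $f_1\ge f$ that satisfies \eqref{eq:f} and equals $u$ near $0$. It has the same $c$, $\lambda$ and $\kappa$ as $f$, and it satisfies \eqref{eq:D}. By comparison, and by Theorem \ref{thm:main} and Lemma \ref{lem:tail}(i) applied to $f_1$,
\[
\limsup_{t\to\infty}\ \sup_{|x|=\rho(t)+\xi}u(x,t)\le C\xi^{2/p}e^{-\lambda\xi}\qquad\text{for every }\xi\ge1 .
\]
For the wave $U$ of $f$, Lemma \ref{lem:tail}(i) says that $U(z)z^{-2/p}e^{\lambda z}$ is unbounded as $z\to\infty$. So, given $n>0$, there is $\xi_0\ge1$ such that $u<U(\xi_0+n)$ on $|x|=\rho(t)+\xi_0$ for all large $t$.

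Since \eqref{eq:D} fails, $f$ is not linear near $0$. By concavity, $f(w)/w$ is then strictly decreasing. Hence $f(w)/w-f(2w)/(2w)\ge k_1>0$ for $U(\xi_0+n)\le w\le1$. In the region $1\le|x|\le\rho(t)+\xi_0$, $t\ge T$, let
\[
V=a(t)\,U(|x|-\rho(t)+n),\qquad a(t)=2+a_0e^{-k_1(t-T)/2}.
\]
By \eqref{eq:wave}, for large $T$ and any $a_0>0$,
\[
\frac{\cP[V]}V=\frac{a'}a+\frac{\kappa U'}{tU}+\frac{N-1}{|x|}\frac QU+\frac{f(U)}U-\frac{f(aU)}{aU}\ge-\frac{k_1}2-\frac Ct+k_1\ge0 .
\]
If $a_0$ is large, then $V>u$ on the parabolic boundary, so $u\le V$. By monotonicity along rays,
\[
\limsup_{t\to\infty}\ \sup_{|x|\ge\rho(t)-K}u(x,t)\le2U(n-K).
\]
We conclude by letting $n\to\infty$. $\Box$

\paragraph{Proof of Theorem \ref{thm:round}.} The shift $s$ is monotone with respect to the datum. Translating the datum by $x_0$ adds $x_0\cdot\theta$ to it.

Let $v$ be a radially nonincreasing solution whose datum equals $1$ for $|x|\le\Lambda$ and $0$ for $|x|\ge\Lambda+1$, and let $s_\Lambda$ be its constant shift. Fix a small $\ep<1/C_1$ and $M$ with $(1+\ep)U(-M)\ge1$. Define $T$ by $\rho(T)=\Lambda+1+2M$. Then $R_0^+$ is an upper $(\ep,\ep)$-bound for $v(\cdot,t-T)$ at time $T$. Since $v$ satisfies \eqref{eq:refl} with $L=0$, the threshold for $T$ in Corollary \ref{cor:stab} does not depend on $\Lambda$. For large $\Lambda$ we get
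\[
s_\Lambda\le cT+1\le\Lambda+C\log\Lambda .
\]

Now fix a datum $w$ as in \eqref{eq:u0}, supported in the unit ball, and let $u_0(x)=w(x-ne_1)+w(x+ne_1)$ with $n$ large. Then $s(\pm e_1)\ge n-C$. The support of $u_0$ lies in both balls of radius $n^2+2$ centred at $\pm n^2e_2$. Hence
\[
s(\pm e_2)\le s_{n^2+2}-n^2\le C\log n .
\]
By \eqref{eq:levels}, the width of $\{u(\cdot,t)>U(z)\}$ in a direction $e$ is $2\rho(t)+2z+s(e)+s(-e)+o(1)$. The widths in the directions $e_1$ and $e_2$ therefore differ by at least $n$ for large $t$. It is enough to take $n\ge2K$ large. $\Box$

\section{Models with other reactions}\label{sec:gen}

The conjecture of \cite{DGQ} is stated for monostable, bistable and combustion reactions. Precisely, $f\in C^1([0,\infty))$ and, for some $a\in[0,1)$,
\begin{equation}\label{eq:gen}
\begin{gathered}
f(0)=0,\quad f\le0\text{ on }[0,a],\quad f>0\text{ on }(a,1),\quad f<0\text{ on }(1,\infty),\\
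f'(1)<0,\qquad\int_0^1f(u)u^{m-1}du>0 .
\end{gathered}
\end{equation}
For $\gamma>0$ and any $p>1$, there is a unique finite wave $U$. Its speed $c$ is positive, it satisfies $U<1$, $U'<0$ in $I$ and \eqref{eq:wave}, and $Q/U\to c$ at the free boundary \cite[Section 2.2]{DGQ}. Moreover, let a solution with bounded, nonnegative and compactly supported datum tend to $1$ locally uniformly. Then $\min_{|x|\le c_1t}u\to1$ for $c_1<c$, and $u=0$ in $\{|x|\ge c_2t\}$ for $c_2>c$ and large $t$ \cite[Theorem 2.3]{DGQ}.

\begin{thm}
Let $\gamma>0$ and assume \eqref{eq:gen}. Let $u_0\ge0$ be bounded and compactly supported, and suppose that $u\to1$ locally uniformly. Then the conclusions of Theorem \ref{thm:main} hold, with $\kappa$ given by \eqref{eq:kappa}.
\end{thm}
\emph{Proof.} For $\gamma>0$, the proof above used only the facts just listed, the conditions $f\in C^1$, $f(0)=f(1)=0$ and $f'(1)<0$, and the bound $u\le1$. Comparison with $\dot v=f(v)$ now gives $u\le1+Ce^{-\mu t}$ instead. This suffices for the lateral condition and for Lemma \ref{lem:base}. In the upper bound of Lemma \ref{lem:apriori} we use the translate $u(\cdot,t-3T/4)$. For large $T$ it vanishes for $|x|\ge cT/2$ at time $T$, and it is at most $1+Ce^{-\mu t/4}$ for $t\ge T$. Nothing else changes. $\Box$

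\section{Comments and open problems}

\paragraph{The leading edge.} When $\gamma=0$, Proposition \ref{prop:equal} says more than Theorem \ref{thm:main}. On each ray, and uniformly for $0\le z\le M\sqrt t$, the level $U(z)$ is at
\[
\rho(t)+z-\frac{\lambda z^2}{2pt}+s(\theta)+o(1).
\]
So the solution has a Gaussian correction at distance $\sqrt t$ from the front, for every $p$.

\paragraph{The tail of the wave.} The behaviour $U\sim a_0z^{2/p}e^{-\lambda z}$ was derived in \cite{AV}. The proof of Lemma \ref{lem:tail} shows that it holds exactly under \eqref{eq:D}, and not for every reaction in \eqref{eq:f}. For $p=2$ this agrees with the examples of \cite{BH}.

\paragraph{Open problems.} When $\gamma=0$ and \eqref{eq:D} fails, Theorem \ref{thm:nec} shows that there is an additional unbounded delay, but we do not determine its size. Our method gives no rate of convergence and no regularity of $s$ beyond Lipschitz continuity. It also uses the compact support of the datum, through \eqref{eq:refl}, so data with fast decaying tails are not covered.

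\end{document}
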